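\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
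\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}

\title[Small matrix factorizations]
{Small matrix factorizations of singularities of high multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We show that a complex power series in $n$ variables, of order greater than
    $\max(4,n/2)$, is a sum of $\lceil 3n/4\rceil$ products of non-units. It
    therefore has a reduced matrix factorization of size
    $2^{\lceil 3n/4\rceil-1}$, whereas the stabilized residue field has size
    $2^{n-1}$. The factorization is a perturbation of a 2-periodic complex
    which does not depend on the series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic measure of the complexity of a hypersurface singularity is the size of
its smallest matrix factorization. Write $S=\C[[x_1,\ldots,x_n]]$, with maximal
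ideal $\m$. For $0\ne f\in\m^2$, let $\mu(f)$ be the least $N\ge1$ for which
there are $N\times N$ matrices $A,B$ with entries in $\m$ and
\begin{equation*}
    AB=BA=f\cdot\id.
\end{equation*}
Buchweitz, Greuel and Schreyer \cite{BGS} conjectured that an isolated
singularity satisfies
\begin{equation} \label{eqn:bgs}
    \mu(f)\ge 2^{\lfloor (n-1)/2\rfloor},
\end{equation}
the value attained by a non-degenerate quadric. In the other direction, any
expression $f=\sum x_ig_i$ gives a Koszul factorization, so that
\begin{equation} \label{eqn:trivial}
    \mu(f)\le 2^{n-1}.
\end{equation}
These two bounds grow at the rates $\sqrt2$ and $2$. The question we study is
where a singularity with no special structure lies between them.

Previous work on general hypersurfaces has concentrated on lower bounds and on
graded factorizations. Erman \cite{Er} proved the conjecture for a generic
polynomial of given degree and strength, and Ravindra and Tripathi \cite{RT}
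study a stronger form of it for general hypersurfaces of high degree. As for
upper bounds, a general form of high degree is not a sum of fewer than $n-1$
products of forms \cite{BBOV}. For such a form, graded Koszul factorizations
improve \eqref{eqn:trivial} only by a factor of two.

We show that once the grading is dropped, Koszul factorizations improve it by
an exponential factor, for every singularity of high enough multiplicity.

\subsection{Statements}
Define the \emph{strength} $\str(f)$ of $f\in\m^2$ to be the least $r$ such
that $f=a_1b_1+\cdots+a_rb_r$ with all $a_i,b_i\in\m$.

\begin{introtheorem}[Theorem \ref{thm:main}] \label{thm:intro}
    If $f\in\m^e$ with $e\ge5$, then
    \begin{equation*}
        \str(f)\le n-\min\Bigl(\Bigl\lfloor\frac n4\Bigr\rfloor,
            \Bigl\lfloor\frac{e-1}2\Bigr\rfloor\Bigr).
    \end{equation*}
    In particular $\str(f)\le\lceil3n/4\rceil$ when $e>\max(4,n/2)$.
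\end{introtheorem}

\begin{introcorollary}[Corollary \ref{cor:size}] \label{cor:intro}
    Every non-zero $f$ of order greater than $\max(4,n/2)$ satisfies
    \begin{equation*}
        \mu(f)\le2^{\lceil3n/4\rceil-1}.
    \end{equation*}
    If $f$ is also irreducible, then $S/f$ has a non-free maximal
    Cohen--Macaulay module of rank $2^{\lceil3n/4\rceil-2}$.
\end{introcorollary}

The growth rate for these singularities is thus at most $2^{3/4}<1.682$.

\begin{remark}
    A linear saving in Theorem \ref{thm:intro} requires the order to grow with
    $n$. If $f$ has order $e\ge4$ and its leading form is general, then
    $\str(f)\ge n-e\sqrt{3n}$ (Proposition \ref{prop:lower}).
\end{remark}

\subsection{Periodic complexes}
A series of high order is close to zero, and our factorizations are
perturbations of a factorization of zero, that is, of a $\Z_2$-graded complex.
This complex has non-zero homology of finite length, and its total rank is
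$2^{\lceil3n/4\rceil}$ (Proposition \ref{prop:complex}).

Any such complex can be perturbed in this way (Proposition
\ref{prop:perturb}), so the closest earlier results are those on complexes of
rank less than $2^n$. Iyengar and Walker \cite{IW} found bounded complexes whose
tensor powers have rank about $1.96^n$, disproving a conjecture of \cite{ABI}.
For differential modules, ranks below $2^n$ also arise from deformations of
Koszul complexes \cite{BE}, \cite{BV}. The $\Z_2$-graded example of this kind in
three variables has rank six, and its tensor powers have rank about $1.82^n$
(Example \ref{ex:three}). We are not aware of an earlier construction reaching
the rate $2^{3/4}$ in characteristic zero.

\subsection{Limitations}
These results are a partial answer to the question above. We do not determine
the true growth rate for general singularities, we do not know whether $3/4$ is
the best constant in Theorem \ref{thm:intro}, and we neither prove nor disprove
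\eqref{eqn:bgs}. We do show that \eqref{eqn:bgs} would give an exponential lower
bound on the rank of every finite free complex with non-zero homology of finite
length (Corollary \ref{cor:bgs}). The existence of such a bound is a question
raised in \cite{IW}.

\subsection*{Outline}
Section \ref{sec:mf} contains the facts about matrix factorizations that we
need. The bounds on strength are proved in Section \ref{sec:thm}, and Section
\ref{sec:ex} treats homogeneous forms and complexes. Throughout,
$S=\C[[x_1,\ldots,x_n]]$.

\section{Matrix factorizations} \label{sec:mf}

\subsection{Definitions}
It is important for us to allow the potential to vanish.

\begin{definition}
    A \emph{matrix factorization} of $f\in\m$ is a $\Z_2$-graded free
    $S$-module $E=E^0\oplus E^1$ of finite rank, with an odd endomorphism $D$
    such that $D^2=f\cdot\id_E$. It is \emph{reduced} if $E\ne0$ and
    $D(E)\subset\m E$. It is \emph{contractible} if $Dh+hD=\id_E$ for some odd
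    $h$. A \emph{periodic complex} is a matrix factorization of $0$.
\end{definition}

When $f\ne0$ the modules $E^0$ and $E^1$ have the same rank, called the
\emph{size} of $E$, and $\mu(f)$ is the least size of a reduced factorization.
For a reduced factorization of $f\ne0$, the cokernel of $D:E^1\to E^0$ is a
non-zero maximal Cohen--Macaulay $S/f$-module without free summands \cite{E2}.

For any $f$, the graded commutator $d=[D,-]$ makes $\End_S(E)$ a periodic
complex.

\begin{lemma} \label{lem:support}
    A periodic complex $E$ has homology of finite length if and only if $E_\p$
    is contractible for every prime $\p\ne\m$. In this case $\End_S(E)$ also has
    homology of finite length. A reduced periodic complex has non-zero homology.
\end{lemma}

\begin{proof}
    Consider an exact periodic complex over a regular local ring. Its modules of
    cycles are syzygies of arbitrarily high order, hence free, so the complex
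    splits and is contractible. Applying this to each $S_\p$ proves the first
    claim. If $E_\p$ is contractible then so is its endomorphism complex, which
    proves the second. Finally, a reduced complex is not contractible, because
    $Dh+hD$ has entries in $\m$. Hence it is not exact.
\end{proof}

\subsection{Koszul factorizations}
The following construction is standard.

\begin{lemma} \label{lem:koszul}
    Suppose $f=\sum_{i=1}^ra_ib_i$ with $r\ge1$ and $a_i,b_i\in\m$. Then $f$ has
    a reduced matrix factorization $K(a,b)$ whose even and odd parts have rank
    $2^{r-1}$. It is contractible at every prime not containing
    $(a_1,\ldots,a_r,b_1,\ldots,b_r)$. If $r\ge2$ and $f$ is irreducible, the
    associated $S/f$-module has rank $2^{r-2}$.
\end{lemma}

\begin{proof}
    Take $E=\Lambda^\bullet(S^r)$. Let $\theta_i$ be the wedge product with the
    $i$-th basis vector, and $\iota_i$ the contraction with its dual. Then
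    $D=\sum(a_i\iota_i+b_i\theta_i)$ satisfies
    \begin{equation*}
        D^2=f, \qquad D\theta_i+\theta_iD=a_i, \qquad D\iota_i+\iota_iD=b_i,
    \end{equation*}
    which gives the first two claims.

    For the last, first treat the $a_i$ and $b_i$ as indeterminates. The
    determinant of $D:E^1\to E^0$ is then a form of degree $2^{r-1}$ dividing a
    power of the irreducible quadric $\sum a_ib_i$. It is therefore a non-zero
    constant times $(\sum a_ib_i)^{2^{r-2}}$. After specializing, the cokernel
    has length $2^{r-2}$ over the discrete valuation ring $S_{(f)}$. Since it is
    annihilated by $f$, this length is its rank over $S/f$.
\end{proof}

\subsection{Perturbing the potential}
We next show that a factorization supported at the origin survives any change
of the potential of high enough order. This is in the spirit of the adic
approximation results of \cite{E1}. It is used only in Section \ref{sec:ex},
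since for Theorem \ref{thm:intro} a direct argument gives an explicit order.

\begin{proposition} \label{prop:perturb}
    Let $(E,D)$ be a matrix factorization of $f\in\m$ such that $G=\End_S(E)$
    has homology of finite length. There is an integer $N$ such that for every
    $g\in\m^N$ one can find an odd $\delta\in\m G$ with
    \begin{equation*}
        (D+\delta)^2=(f+g)\cdot\id_E.
    \end{equation*}
    If $(E,D)$ is reduced, then so is $(E,D+\delta)$.
\end{proposition}

\begin{proof}
    Apply the Artin--Rees lemma to the submodules $\im d$ and $\ker d$ of $G$.
    Since a power of $\m$ annihilates $\ker d/\im d$, we find $c\ge1$ such that
    \begin{equation} \label{eqn:ar}
        \ker d\cap\m^cG\subset\im d, \qquad
        \im d\cap\m^jG\subset d(\m^{j-c}G) \quad\text{for all $j\ge c$.}
    \end{equation}
    Put $N=2c+1$. Suppose that $j\ge N$, and that $\delta\in\m^{c+1}G$ is odd
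    with
    \begin{equation*}
        \eps\coloneqq(D+\delta)^2-(f+g)\cdot\id_E\in\m^jG.
    \end{equation*}
    For $j=N$ we can take $\delta=0$.

    The even endomorphism $\eps$ commutes with $D+\delta$, so
    $d\eps=-[\delta,\eps]$ lies in $\m^{j+c+1}G$. By \eqref{eqn:ar} we have
    $d\eps=d\eps'$ for some even $\eps'\in\m^{j+1}G$. Then $\eps-\eps'$ is a
    cycle in $\m^jG$, and \eqref{eqn:ar} gives an odd $\eta\in\m^{j-c}G$ with
    $d\eta=\eps-\eps'$. Now
    \begin{equation*}
        (D+\delta-\eta)^2-(f+g)\cdot\id_E
            =\eps'-(\delta\eta+\eta\delta)+\eta^2.
    \end{equation*}
    As $j-c\ge c+1$, the right-hand side lies in $\m^{j+1}G$, and
    $\delta-\eta\in\m^{c+1}G$. We may therefore repeat the step with $j+1$ in
    place of $j$. The corrections tend to zero and $G$ is complete, so the
    process converges to a solution.
\end{proof}

\section{Main theorem} \label{sec:thm}

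Write $q(a,b)=\sum_{i=1}^ra_ib_i$ for the split quadratic form in $2r$
variables, and
\begin{equation*}
    \beta(v,v')=q(v+v')-q(v)-q(v')
\end{equation*}
for its polarization. We want to solve $q(v)=f$ with $v\in\m^{\oplus2r}$. The
linearization of $q$ at $v$ is $\beta(v,-)$, and its image is the ideal generated
by the entries of $v$. So we look for a solution of $q(v)=0$ whose entries
generate an $\m$-primary ideal, and then use successive approximation, as in
Tougeron's implicit function theorem \cite{T}. The solution $a_i=x_i$, $b_i=0$
has $r=n$. We use one with $r=3n/4$.

\subsection{Six quadrics}
In four variables $x,y,z,w$, consider
\begin{equation} \label{eqn:block}
    a=(x^2,\;z^2,\;zw-xy), \qquad b=(y^2,\;-w^2,\;zw+xy).
\end{equation}
These satisfy
\begin{equation*}
    q(a,b)=x^2y^2-z^2w^2+(z^2w^2-x^2y^2)=0,
\end{equation*}
and their six entries generate the ideal $(x,y)^2+(z,w)^2$.

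\begin{remark}
    The identity \eqref{eqn:block} is not new. It defines a morphism from $\P^3$
    to the Klein quadric $\Gr(2,4)$, and hence a rank two bundle on $\P^3$
    generated by four sections. Four-generated bundles of rank two, and the
    pairs of $4\times4$ matrices describing them, are central to the
    constructions of Kumar, Peterson and Rao \cite{KPR}.
\end{remark}

\begin{lemma} \label{lem:blocks}
    Let $t\ge1$, and let $R=\C[[x_1,\ldots,x_{4t}]]$ with maximal ideal $\n$.
    There is a vector $v$ of $6t$ quadratic forms such that $q(v)=0$ and the
    ideal $I$ generated by the entries of $v$ satisfies
    \begin{equation*}
        \n^j=I\,\n^{j-2} \qquad\text{for all $j\ge2t+1$.}
    \end{equation*}
\end{lemma}

\begin{proof}
    Divide the variables into $t$ groups of four, and take a copy of
    \eqref{eqn:block} for each group. Then $q(v)=0$ and
    \begin{equation*}
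        I=\sum_{i=1}^{2t}(x_{2i-1},x_{2i})^2.
    \end{equation*}
    A monomial of degree $j\ge2t+1$ has degree at least two in one of the $2t$
    pairs $(x_{2i-1},x_{2i})$, so it lies in $I\,\n^{j-2}$. The reverse
    inclusion holds because $I\subset\n^2$.
\end{proof}

\subsection{Statement and proof}

\begin{theorem} \label{thm:main}
    Let $f\in\m^e$ with $e\ge5$, and let $t\ge0$ be an integer with $4t\le n$
    and $2t<e$. Then
    \begin{equation*}
        f=a_1b_1+\cdots+a_{n-t}b_{n-t}
    \end{equation*}
    for some $a_i,b_i\in\m$.
\end{theorem}

\begin{proof}
    The case $t=0$ is clear, so assume $t\ge1$ and use the notation of Lemma
    \ref{lem:blocks}. Write
    \begin{equation} \label{eqn:reduce}
        f=f_0+\sum_{i=4t+1}^nx_ig_i, \qquad f_0\in\n^e, \quad g_i\in\m^{e-1}.
    \end{equation}
    The sum has $n-4t$ terms, so it is enough to write $f_0$ as a sum of $3t$
    products of elements of $\n$.

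    We construct vectors $\delta_j\in(\n^3)^{\oplus6t}$ for $j\ge e$, such that
    \begin{equation} \label{eqn:approx}
        q(v+\delta_j)\equiv f_0\pmod{\n^j}, \qquad
        \delta_{j+1}\equiv\delta_j\pmod{\n^{j-2}}.
    \end{equation}
    Since $q(v)=0$ and $f_0\in\n^e$, we can start with $\delta_e=0$.

    Given $\delta_j$, put $\eps=f_0-q(v+\delta_j)\in\n^j$. As
    $j\ge e\ge2t+1$, Lemma \ref{lem:blocks} gives $\eps\in I\,\n^{j-2}$. The
    coefficients of the linear form $\beta(v,-)$ are the entries of $v$, so
    $\eps=\beta(v,\eta)$ for some $\eta\in(\n^{j-2})^{\oplus6t}$. Set
    $\delta_{j+1}=\delta_j+\eta$. Its entries lie in $\n^3$, because $j\ge5$,
    and
    \begin{align*}
        q(v+\delta_{j+1})
            &=q(v+\delta_j)+\beta(v,\eta)+\beta(\delta_j,\eta)+q(\eta) \\
            &=f_0+\beta(\delta_j,\eta)+q(\eta).
    \end{align*}
    Here $\beta(\delta_j,\eta)\in\n^{3+(j-2)}=\n^{j+1}$, and
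    $q(\eta)\in\n^{2j-4}\subset\n^{j+1}$, again because $j\ge5$. This completes
    the induction.

    By \eqref{eqn:approx} the $\delta_j$ converge to a vector $\delta$ with
    $q(v+\delta)=f_0$. The entries of $v+\delta$ lie in $\n^2$, so this is the
    required expression for $f_0$.
\end{proof}

Theorem \ref{thm:intro} follows by taking $t$ as large as possible.

\begin{corollary} \label{cor:size}
    Suppose $f\ne0$ has order $e>\max(4,n/2)$. Then $f$ has a reduced matrix
    factorization of size $2^{\lceil3n/4\rceil-1}$. If $f$ is irreducible, then
    $S/f$ has a non-free maximal Cohen--Macaulay module of rank
    $2^{\lceil3n/4\rceil-2}$.
\end{corollary}

\begin{proof}
    Take $t=\lfloor n/4\rfloor$, so that $2t<e$ and $n-t=\lceil3n/4\rceil$, and
    apply Lemma \ref{lem:koszul} with $r=n-t$. If $f$ is irreducible then
    $n\ge2$, and hence $r\ge2$.
\end{proof}

\begin{remark}
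    If $f$ is convergent, Artin's approximation theorem \cite{A} allows us to
    take the $a_i$ and $b_i$ convergent as well. Theorem \ref{thm:intro}
    therefore also holds for germs of holomorphic functions.
\end{remark}

\subsection{Low multiplicity}
A dimension count shows that the hypothesis $e>n/2$ cannot be replaced by a
condition independent of $n$.

\begin{proposition} \label{prop:lower}
    Fix $n$ and $e\ge4$. There is a dense Zariski open set of forms of degree
    $e$ such that every $f$ with leading form in this set satisfies
    \begin{equation*}
        \str(f)\ge n-e\sqrt{3n}.
    \end{equation*}
\end{proposition}

\begin{proof}
    Suppose $f\in\m^e$ and $f=q(v)$, where $v\in\m^{\oplus2r}$ and
    $\ell\coloneqq n-r\ge1$. Let $f_e$ be the part of $f$ of degree $e$. The
    linear part of $v$ is a linear map $\C^n\to\C^{2r}$. Since $f$ has no
    quadratic part, the image of this map is totally isotropic for $q$, and so
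    has dimension at most $r$. The linear part of $v$ therefore vanishes on some
    subspace $L\subset\C^n$ of dimension $\ell$.

    It follows that $f_e|_L$ is determined by the terms of $v|_L$ of degrees
    $2,\ldots,e-2$. These depend on at most $2n\binom{\ell+e-2}{e-2}$
    parameters. The subspace $L$ depends on $\ell(n-\ell)$ parameters, which is
    at most $n\binom{\ell+e-2}{e-2}$. Restriction to $L$ is a linear surjection
    onto the forms of degree $e$ on $L$, a space of dimension
    $\binom{\ell+e-1}{e}$. So the possible $f_e$ lie in a proper closed subset
    unless
    \begin{equation*}
        \binom{\ell+e-1}{e}\le3n\binom{\ell+e-2}{e-2}.
    \end{equation*}
    This inequality says that $\ell(\ell+e-1)\le3ne(e-1)$, which forces
    $\ell\le e\sqrt{3n}$. We discard the finitely many closed subsets belonging
    to larger values of $\ell$.
\end{proof}

\section{Examples} \label{sec:ex}

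\subsection{Homogeneous forms}
The \emph{graded strength} of a form is defined like $\str(f)$, except that the
$a_i$ and $b_i$ must be homogeneous. By \cite{BBOV}, the graded strength of a
general form equals its slice rank, which is the least codimension of a linear
subspace of $\C^n$ on which it vanishes.

\begin{example}
    Let $n\ge8$, and let $f$ be a general form of degree $d\ge2n-4$. The
    hypersurface $\{f=0\}\subset\P^{n-1}$ contains points but no lines, so $f$
    has graded strength $n-1$. On the other hand
    $\str(f)\le\lceil3n/4\rceil\le n-2$ by Theorem \ref{thm:intro}. Thus
    completion at the origin lowers the strength by at least
    $\lfloor n/4\rfloor-1$.

    For $n=16$ and $d\ge28$, the smallest graded Koszul factorization has size
    $2^{14}$, while Corollary \ref{cor:size} gives a factorization of size
    $2^{11}$. The conjectural lower bound \eqref{eqn:bgs} is $2^7$.
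\end{example}

\subsection{Small complexes}
Taking $f=0$ in our construction gives the following.

\begin{proposition} \label{prop:complex}
    For every $n\ge1$ there is a reduced periodic complex over $S$ of total rank
    $2^{\lceil3n/4\rceil}$ whose homology is non-zero and of finite length.
\end{proposition}

\begin{proof}
    Let $t=\lfloor n/4\rfloor$. Take the $3t$ pairs $(a_i,b_i)$ of Lemma
    \ref{lem:blocks}, together with the pairs $(x_i,0)$ for $i>4t$. This gives
    $n-t=\lceil3n/4\rceil$ pairs with $\sum a_ib_i=0$, whose entries generate an
    $\m$-primary ideal. The complex $K(a,b)$ has the required properties by
    Lemmas \ref{lem:koszul} and \ref{lem:support}.
\end{proof}

When $n\equiv3\pmod4$ one can do slightly better with a factorization which is
not of Koszul type.

\begin{example} \label{ex:three}
    In three variables, put
    \begin{equation*}
        A=\begin{pmatrix} 0&-z&y \\ z&0&-x \\ -y&x&0 \end{pmatrix}, \qquad
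        B=\begin{pmatrix} x^2&xy&xz \\ xy&y^2&yz \\ xz&yz&z^2 \end{pmatrix}.
    \end{equation*}
    Then $AB=BA=0$, and at every point other than the origin these matrices have
    ranks $2$ and $1$. They therefore define a reduced periodic complex of total
    rank $6$ which is contractible away from the origin.

    For $n=4t+3$, tensor this with the complex of Proposition \ref{prop:complex}
    in the other $4t$ variables. The product is contractible wherever one of the
    factors is, and it has total rank $6\cdot8^t$. By Lemma \ref{lem:support}
    and Proposition \ref{prop:perturb}, every non-zero $f$ of sufficiently high
    order has $\mu(f)\le3\cdot8^t$. Corollary \ref{cor:size} gives $4\cdot8^t$.
\end{example}

\subsection{Lower bounds}
Finally, Proposition \ref{prop:perturb} turns lower bounds for isolated
singularities into lower bounds for complexes.

\begin{corollary} \label{cor:bgs}
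    Suppose \eqref{eqn:bgs} holds for all isolated singularities in $n$
    variables. Then every periodic complex over $S$ with non-zero homology of
    finite length has total rank at least $2^{\lceil n/2\rceil}$. The same holds
    for bounded complexes of finite free $S$-modules.
\end{corollary}

\begin{proof}
    A bounded complex becomes a periodic one when its grading is reduced modulo
    two. After splitting off contractible summands, we may assume that the
    complex $E$ is reduced. By Lemma \ref{lem:support} and Proposition
    \ref{prop:perturb}, the module $E$ carries a reduced factorization of
    $x_1^N+\cdots+x_n^N$ for large $N$. This is an isolated singularity, so the
    total rank of $E$ is at least
    $2\cdot2^{\lfloor(n-1)/2\rfloor}=2^{\lceil n/2\rceil}$.
\end{proof}

The conjecture would thus place the least rank of such a periodic complex
between $2^{\lceil n/2\rceil}$ and $2^{\lceil3n/4\rceil}$. Only the upper bound
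is proved here.

\end{document}
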